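# Quantum traces by clearing denominators: a short proof of Hiatt's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Chekhov–Fock quantum trace functions exist on every triangulable punctured surface. This includes Hiatt's theorem for the one-holed torus and the four-holed sphere, together with his square-root coordinate changes and his uniqueness statement. All curves lie in one algebra of diagrams, which maps to the quantum torus of each triangulation by clearing denominators. The skein relations, the independence of coordinates and the pentagon relation then follow formally.

## 1. Statement and background

### Notation

Let $S$ be a compact connected oriented surface with a nonempty finite set of punctures removed, at least one on each boundary component. Assume that $S$ has an ideal triangulation. Self-folded triangles are allowed, and boundary arcs count as edges.

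Let $R$ be an integral domain with a unit $q^{1/4}$, and put $A=q^{1/2}$. The main examples are $\mathbb C$ and $R_0=\mathbb Z[q^{\pm1/4}]$. A lattice $\Lambda$ with a $\frac12\mathbb Z$-valued skew form has a *quantum torus* $\mathbb T(\Lambda)$. This is the $R$-algebra with basis $[u]$, $u\in\Lambda$, and product
$$[u][v]=A^{\langle u,v\rangle}[u+v].$$
It is an Ore domain, so it has a skew field of fractions.

For edges $e,f$ of a triangulation $\lambda$, count the corners in which $e$ precedes $f$ as one turns counterclockwise about the vertex. Subtract the same count with $e$ and $f$ exchanged, and call the result $\sigma_{ef}$.

Give $\mathbb Z^\lambda$ the form $\frac12\sum\sigma_{ef}k_el_f$, and write $Z^k$ for the basis of its quantum torus. The generators satisfy $Z_eZ_f=q^{\sigma_{ef}/2}Z_fZ_e$, and $Z^k$ is the Weyl-ordered monomial. The elements $X_e=Z_e^2$ and their inverses generate the Chekhov–Fock algebra.

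Call $k$ *balanced* if its sum over the three sides of each triangle is even, and its value on each boundary edge is even. The balanced monomials span an algebra $\mathcal Z_\lambda$, with skew field $\widehat{\mathcal Z}_\lambda$.

**Flips.** Let $\lambda'$ be obtained from $\lambda$ by replacing a diagonal $e$ by the other diagonal $e'$. We always label the square as follows. Its sides need not be distinct edges.

```
        •
    a / | \ d
     •--+--•        e is vertical, e' is horizontal
    b \ | / c
        •
```

Define $F_m$, for $m\in\mathbb Z$, by $F_0=1$ and $F_{m+1}(X)=F_m(X)(1+q^{2m+1}X)$. For balanced $k'\in\mathbb Z^{\lambda'}$, the flip formula is
$$Z^{k'}\longmapsto F_m(X_e)\,Z^k, \tag{1}$$
where
$$m=\tfrac12(k'_a-k'_b+k'_c-k'_d),\qquad k_e=k'_b+k'_d-k'_{e'},\qquad k_f=k'_f\quad(f\ne e).$$
Section 7 checks that this is the coordinate change used by Hiatt.

**Classical traces.** Let $\alpha$ be a non-contractible simple closed curve. Draw it without backtracking, so that it crosses edges $e_1,\dots,e_n$ in turn and each segment between crossings cuts off a corner.

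A *state* $s$ assigns a sign $s_i=\pm1$ to each crossing. It is *admissible* if no segment, traversed counterclockwise about its corner, goes from $-$ to $+$. Put $k(s)=\sum_i s_i\delta_{e_i}$, where the $\delta_e$ are the standard basis of $\mathbb Z^\lambda$. In the square roots of the shear coordinates, the classical trace of $\alpha$ is
$$\sum_{s\text{ admissible}}Z^{k(s)}. \tag{2}$$
This is the expansion of the standard formula [F, CF]
$$\operatorname{tr}\prod_i \operatorname{diag}(Z_{e_i},Z_{e_i}^{-1})M_i,$$
in which $M_i$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ for a left turn and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ for a right turn.

### The theorem

For transverse curves $\alpha,\beta$, let $\alpha\beta$ be the result of smoothing every intersection so that one turns left from $\alpha$ onto $\beta$.

**Theorem.** *There are isomorphisms $\Theta_{\lambda\lambda'}:\widehat{\mathcal Z}_{\lambda'}\to\widehat{\mathcal Z}_\lambda$ and elements $T^\lambda_\alpha\in\mathcal Z_\lambda$, for all triangulations $\lambda,\lambda'$ and all isotopy classes $\alpha$ of non-contractible simple closed curves, with the following properties.*

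- **(T0)** *$\Theta_{\lambda\lambda'}\Theta_{\lambda'\lambda''}=\Theta_{\lambda\lambda''}$. For a flip, $\Theta_{\lambda\lambda'}$ is given by (1).*
- **(T1)** *$\Theta_{\lambda\lambda'}(T_\alpha^{\lambda'})=T_\alpha^\lambda$.*
- **(T2)** *$T^\lambda_\alpha$ is defined over $R_0$, and at $q^{1/4}=1$ it is the classical trace.*
- **(T3)** *If $\alpha$ and $\beta$ are disjoint, then $T^\lambda_\alpha$ and $T^\lambda_\beta$ commute.*
- **(T4)** *If they meet once, then $T^\lambda_\alpha T^\lambda_\beta=q^{1/2}T^\lambda_{\alpha\beta}+q^{-1/2}T^\lambda_{\beta\alpha}$.*
- **(T5)** *If they meet twice with opposite signs, then*
$$T^\lambda_\alpha T^\lambda_\beta=qT^\lambda_{\alpha\beta}+q^{-1}T^\lambda_{\beta\alpha}+T^\lambda_{\gamma_1}T^\lambda_{\gamma_2}+T^\lambda_{\gamma_3}T^\lambda_{\gamma_4}.$$
*Here $\gamma_1\cup\gamma_2$ and $\gamma_3\cup\gamma_4$ are the two mixed smoothings, and a contractible curve has the value $-q-q^{-1}$.*
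- **(T6)** *Every $Z^k$ occurring in $T^\lambda_\alpha$ has $k_e\equiv|\alpha\cap e|\pmod 2$ for all $e$. If $\alpha$ meets each edge at most once, then $T^\lambda_\alpha$ is the Weyl-ordered sum (2).*

*Moreover, (T1) and (T6) determine $T_\alpha^\lambda$ whenever $\alpha$ is non-separating or has punctures on both sides.*

### Previous proofs

Chekhov and Fock [CF] posed the problem. Hiatt [Hi] constructed the square-root coordinate changes and solved the problem for the one-holed torus and the four-holed sphere. He checks the pentagon relation by hand, connects by flips the triangulations adapted to a curve, and verifies (T5) with a 476-term computer calculation.

Bonahon and Wong [BW1] solved the problem for all surfaces. They use a state sum whose invariance under isotopies and flips is checked by calculation.

The simplest proofs I know are the following two, both due to Lê.

- The proof in [L1] rests on Muller's embedding [M] of the skein algebra of a marked surface into a quantum torus. Interior punctures require a second stage, with an auxiliary triangulation and a projection of its torus.
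- The proof in [L2], developed further in [CL], uses stated skein algebras. It needs a basis theorem proved by the diamond lemma, a splitting theorem, and a presentation of the algebra of a triangle. Compatibility with flips is a separate step; see [BW1, LY].

### What is new

The theorem is known, and the contribution here is the proof. It uses ideas from several sources. The product of diagrams and the clearing of denominators are Muller's [M]. Their use for quantum traces, and the use of reflection to fix powers of $q$, follow Lê [L1]. Corner weights appear in [BW2]. The picture of arcs winding about punctures, with shear coordinates in degree zero, appears in the categorical theory of [JLSS] and its skein versions [BJ, BGJV].

Three choices shorten the argument.

1. We kill all boundary-parallel arcs *before* choosing a triangulation. One algebra, with an evident basis, then serves all triangulations of a punctured surface.
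2. We record a monomial by a step function at each puncture. This gives the commutation rule, the Chekhov–Fock algebra, the trace formula and the flip formula, with no separate cases for self-folded triangles or identified sides.
3. We never need the algebra to embed in a torus, or even to be a domain.

Besides elementary surface topology, the Ore property and the classical formula (2), we use only two facts:

- Kauffman's relations imply invariance under Reidemeister moves II and III [K].
- Any two ideal triangulations of $S$ are joined by a sequence of flips [Ha].

Until Section 6 we assume that $\partial S=\emptyset$.

## 2. The algebra of diagrams

Remove a small open disc about each puncture $p$. This gives a compact surface $\Sigma$ with boundary circles $C_p$. Fix collars $\mathbb R/\mathbb Z\times[0,1]$ of these circles, with the *angle* in $\mathbb R/\mathbb Z$ increasing counterclockwise about $p$. The rest of $\Sigma$ is the *core*.

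A *diagram* is a tangle diagram of closed curves and arcs in $\Sigma$ whose endpoints are distinct boundary points of nonzero angle. Thus each endpoint has an angle in $(0,1)$. Diagrams are taken up to isotopy through diagrams. On their $R$-span impose Kauffman's relations:
$$\text{crossing}=A\,(\text{left smoothing})+A^{-1}(\text{right smoothing}),$$
$$\text{contractible loop}=-A^2-A^{-2}.$$
In the left smoothing, one turns left on arriving along the upper strand. Expanding all crossings gives a result independent of the order. Hence the quotient is free on the crossingless diagrams without contractible loops.

A *cap* in a crossingless diagram is a boundary-parallel arc. The boundary interval parallel to it is allowed to contain the angle $0$. Set all crossingless diagrams with a cap equal to zero, and call the resulting module $\mathcal A$. We have only deleted basis elements. So **$\mathcal A$ is free on the crossingless diagrams with no contractible loops and no caps.**

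**Vanishing rule.** *If a circle parallel to $C_p$ meets a diagram $D$ in fewer points than $C_p$ does, then $D=0$.*

Indeed, in every complete smoothing some arc returns to $C_p$ within the annulus between the two circles.

Call a diagram *monotone* if, in the collars, its strands are transverse to the concentric circles. Every diagram is isotopic to a monotone one. The vanishing rule kills one of the two smoothings of a crossing in a collar, which gives the following.

**Collar rule.** *In a monotone diagram, a crossing in a collar equals $A^{\pm1}$ times its monotone smoothing. The sign is $+$ when, moving away from $C_p$, the lower strand passes the upper one counterclockwise.*

For diagrams in general position, define
$$D\cdot D'=A^{h(D,D')}\,(D\text{ laid over }D'),\qquad h(D,D')=\tfrac12\sum\operatorname{sgn}(\theta'-\theta).$$
The sum runs over pairs of endpoint angles, $\theta$ of $D$ and $\theta'$ of $D'$, on the same boundary circle.

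This product is well defined on $\mathcal A$, for three reasons.

- An isotopy of one factor changes the superposition by Reidemeister moves II and III and by exchanges of adjacent endpoints. An exchange changes $h$ by $\pm1$ and creates or removes a crossing. These effects cancel by the collar rule.
- Kauffman's relations are local.
- Suppose one factor has a cap. Push $C_p$ across an innermost cap, and isotope the other factor to run straight across the resulting annulus. The product is then zero by the vanishing rule.

The product is associative because $h$ is additive in each argument. The algebra is graded by the numbers $d_p$ of endpoints on the circles $C_p$.

Over $R_0$, switching all crossings and inverting $q^{1/4}$ defines an anti-automorphism of $\mathcal A$ that fixes the basis. We call it *reflection*.

## 3. Clearing denominators

Draw a triangulation $\lambda$ with its edges radial in the collars, at nonzero angles. It cuts the core into hexagons. From now on all diagrams are monotone.

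A *$\lambda$-diagram* is a diagram whose part in the core consists of disjoint parallel copies of edges. Follow a strand from its endpoint across the collar, letting its angle vary continuously in $\mathbb R$ from its initial value in $(0,1)$. The final value is its *exit angle*. We treat parallel copies as infinitesimally close to their edge, so an exit angle is congruent modulo $1$ to the angle of that end of the edge.

Put
$$\varepsilon(t)=\tfrac12\big(\lfloor t\rfloor+\lceil t\rceil\big).$$
This function is odd, and $\varepsilon(t+1)=\varepsilon(t)+1$. The *profile* of a $\lambda$-diagram is the family $u=(u_p)$ of step functions
$$u_p(t)=\sum_{\theta\text{ exit angle at }p}\varepsilon(t-\theta).$$
At each end of an edge $e$, the profile jumps by the number $m_e(u)$ of copies of $e$. Its value at a jump is the mean of the two adjacent values. Also $u_p(t+1)-u_p(t)=d_p(u)$.

Profiles form a monoid $\Lambda^+$ under addition. Let $\Lambda$ be the group they generate, and extend $m_e$ and $d_p$ to it linearly.

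Let $g_e$ be the profile of the edge $e$ itself. Giving one end at $p$ a full clockwise turn adds the constant function $1_p$. Hence the $g_e$ and the $1_p$ form a basis of $\Lambda$.

For profiles $u,v$ with exit angles $\theta,\theta'$ respectively, set
$$\langle u,v\rangle=\sum_p\sum_{\theta,\theta'}\varepsilon(\theta'-\theta)=\sum_p\sum_{\theta'}u_p(\theta'). \tag{3}$$
The first expression is skew. The second depends on the first diagram only through $u$. So (3) defines a skew form on $\Lambda$.

**Lemma 1.** *Each $u\in\Lambda^+$ is the profile of a unique crossingless $\lambda$-diagram $[u]$, and these are distinct basis elements of $\mathcal A$. Every $\lambda$-diagram with profile $u$ is a power of $A$ times $[u]$. Moreover,*
$$[u][v]=A^{\langle u,v\rangle}[u+v].$$

*Proof.* A monotone smoothing replaces two exit angles $\theta,\theta'$ by $\theta+n,\theta'-n$ for an integer $n$, so it preserves the profile. By the collar rule, every $\lambda$-diagram is therefore a power of $A$ times a crossingless one with the same profile.

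The profile determines the numbers $m_e$, and hence the diagram in the core. In a collar with $d_p>0$, the crossingless ways of joining the endpoints to the core differ by repeatedly shifting every strand to the next exit. One counterclockwise shift lowers $u_p$ by $1$. So the profile determines the crossingless diagram.

Conversely, in the universal cover of $\Sigma$, each lifted edge joins two distinct boundary lines, and no other lifted edge joins the same two. So an arc of a $\lambda$-diagram is not a cap, and its isotopy class determines its edge and its exit angles. Thus the $[u]$ are distinct basis elements.

For the product, take a strand of $[u]$ and a strand of $[v]$ in the same collar. Let $\delta$ be the real angle of the second minus that of the first. On $C_p$, the number $\varepsilon(\delta)=\frac12\operatorname{sgn}\delta$ is the contribution of this pair to $h$. Across the collar, $\varepsilon(\delta)$ changes by $\pm1$ exactly at the crossings of weight $A^{\pm1}$. So the pair contributes the final value of $\varepsilon(\delta)$ to the exponent of $A$.

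This value is the corresponding term of (3), except that two parallel copies of an edge produce an error $\pm\frac12$ at each end. Their counterclockwise orders at the two ends are opposite, so these errors cancel. ∎

Thus the span $\mathcal P$ of the $[u]$, $u\in\Lambda^+$, is a subalgebra both of $\mathcal A$ and of $\mathbb T_\lambda:=\mathbb T(\Lambda)$.

**Lemma 2.** *For every $x\in\mathcal A$ there is $u\in\Lambda^+$ with $[u]x\in\mathcal P$. The inclusion $\mathcal P\subset\mathbb T_\lambda$ extends uniquely to an algebra homomorphism $\varphi_\lambda:\mathcal A\to\mathbb T_\lambda$.*

*Proof.* Monomials commute up to units, so the elements $x$ with the stated property form a submodule. It suffices to treat a crossingless diagram $D$. We induct on the number of its intersections with $\lambda$ in the core.

If there are none, each component meets the core inside one hexagon. It is then a contractible loop, a cap, or parallel to an edge. So $D\in\mathcal P$.

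Otherwise $D$ meets some edge $e$ at $n>0$ points of the core. Expand all crossings of $[g_e]D$. The $n$ points cut $e$ into two end segments and $n-1$ inner segments. In each term, the end segments can be pushed off $e$, and each inner segment can be pushed to cross $e$ at most once. Intersections with other edges in the core are unchanged. So induction applies to every term.

Any extension must satisfy
$$\varphi_\lambda(x)=[u]^{-1}\big([u]x\big)\qquad\text{whenever }[u]x\in\mathcal P. \tag{4}$$
Take this as the definition. Two monomials commute up to the same scalar in $\mathcal A$ as in $\mathbb T_\lambda$. Hence (4) is independent of $u$, is linear, and satisfies $\varphi_\lambda(zx)=z\varphi_\lambda(x)$ for monomials $z$, and so for all $z\in\mathcal P$. With $u$ as in (4),
$$[u]\varphi_\lambda(xy)=\varphi_\lambda([u]xy)=([u]x)\varphi_\lambda(y)=[u]\varphi_\lambda(x)\varphi_\lambda(y).$$
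Cancelling $[u]$ finishes the proof. ∎

By (4), $\varphi_\lambda$ preserves the degrees $d_p$ and commutes with specialization $R_0\to R$.

Over $R_0$, the torus also has a reflection, which fixes each $[u]$ and inverts $q^{1/4}$. By uniqueness, $\varphi_\lambda$ commutes with reflection. This gives:

**Reflection rule.** *Suppose that $D$ is crossingless and that, over $R_0$, $\varphi_\lambda(D)=\sum_j A^{n_j}[u_j]$ with the $u_j$ distinct. Then every $n_j$ is $0$.*

## 4. The traces

Let $\Lambda^0\subset\Lambda$ be the subgroup on which all $d_p$ vanish. Its elements are periodic and take integer values away from the edges. So $u\in\Lambda^0$ is an assignment of integer *weights* to the corners of $\lambda$.

For a side $e$ of a triangle, let $k_e(u)$ be the sum of the weights of the two corners of that triangle at the ends of that side.

**Lemma 3.** *The number $k_e(u)$ is the same on both sides of $e$. The map $u\mapsto k(u)$ is an isomorphism from $\Lambda^0$ onto the balanced vectors. For $u\in\Lambda^0$ and $v\in\Lambda$,*
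$$m_e(u)=\tfrac12\sum_f\sigma_{ef}k_f(u),\qquad \langle u,v\rangle=\sum_e k_e(u)\,m_e(v). \tag{5}$$

*Proof.* Draw the two triangles adjacent to $e$ as in Section 1. Here they may coincide in $S$. Write $w_{ea}$ for the weight of the corner between $e$ and $a$, and so on.

The jumps at the two ends of $e$ are $w_{ed}-w_{ea}$ and $w_{eb}-w_{ec}$. Their equality says exactly that
$$w_{ea}+w_{eb}=w_{ec}+w_{ed}.$$
Conversely, suppose integer corner weights have equal jumps $m_e$ at the two ends of every edge. They differ from $\sum m_eg_e$ by an integer constant at each puncture, so they belong to $\Lambda^0$.

The weights are recovered from $k$ by formulas such as $w_{ea}=\frac12(k_e+k_a-k_b)$. They are integers exactly when $k$ is balanced. This proves the first two assertions. It also gives
$$m_e=w_{ed}-w_{ea}=\tfrac12(k_b+k_d-k_a-k_c)=\tfrac12\sum_f\sigma_{ef}k_f.$$

Finally, if $v$ is the profile of one arc along $e$, then (3) gives
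$$\langle u,v\rangle=\tfrac12(w_{ea}+w_{ed})+\tfrac12(w_{eb}+w_{ec})=k_e(u).$$
Such profiles generate $\Lambda$. ∎

By (5), the map $[u]\mapsto Z^{k(u)}$ identifies the degree-zero part of $\mathbb T_\lambda$ with $\mathcal Z_\lambda$. The identification does not depend on how $\lambda$ is drawn: an isotopy moves exit angles and corners together, preserving their order and hence every value $\varepsilon(t-\theta)$.

A closed curve has degree zero, so we may define
$$\boxed{\,T^\lambda_\alpha=\varphi_\lambda(\alpha)\in\mathcal Z_\lambda.\,}$$

**Proof of (T3), (T4) and (T5).** These identities hold for the curves themselves in $\mathcal A$, by expanding zero, one or two crossings. Apply $\varphi_\lambda$. ∎

For the remaining computations we use an immediate consequence of the definition of a profile.

**Sliding rule.** *Moving an exit angle clockwise across a sector adds the periodic indicator function of that sector to the profile. Moving it counterclockwise subtracts that function.*

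We write $\chi_{ab}$ for the indicator of the sector between sides $a$ and $b$, with mean values at its jumps.

**Proof of (T2) and (T6).** Let $\alpha$ cross $e_1,\dots,e_n$, and put $g=\sum_i g_{e_i}$. The diagram $[g]$ has one copy of $e_i$ for each $i$.

In $[g]\alpha$, expand just $n$ crossings: that of the $i$-th copy with the $i$-th passage of $\alpha$, for each $i$. Put $s_i=+$ if $\alpha$ turns left onto the copy, and $s_i=-$ otherwise. Each term consists of $n$ arcs, namely the segments of $\alpha$ prolonged along half-edges.

Consider a segment running counterclockwise about its corner, from side $a$ to side $b$ of a triangle with third side $c$. Straighten the prolonged arc and apply the sliding rule.

| signs on $a,b$ | the arc becomes | change of profile |
|---|---|---|
| $+,+$ | parallel to $a$ | $\chi_{ab}$ |
| $-,-$ | parallel to $b$ | $-\chi_{ab}$ |
| $+,-$ | parallel to $c$ | $\chi_{ca}-\chi_{bc}$ |
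| $-,+$ | a cap | — |

In each of the first three rows, the change contributes the two given signs to $k_a$ and $k_b$, and $0$ to $k_c$, as computed in this triangle. So an admissible state has total profile $g+u$, where $u\in\Lambda^0$ and $k(u)=k(s)$.

Suppose $q^{1/4}=1$. Then overcrossings equal undercrossings, so a diagram is the product of its components. We may evaluate the $n$ arcs separately, and the table gives (2). This proves (T2).

Suppose instead that the $e_i$ are distinct, and work over $R_0$. No crossings remain in the core. Inadmissible terms are zero by the vanishing rule, and Lemma 1 gives
$$T^\lambda_\alpha=\sum_{s\text{ admissible}}A^{n(s)}Z^{k(s)}$$
for some exponents $n(s)$. The $k(s)$ are distinct, so the reflection rule gives $n(s)=0$.

It remains to prove the parity assertion. For an edge $e$ and a diagram $D$, consider
$$h(D,e)+|D\cap e|\ \in\ \tfrac12\mathbb Z/2\mathbb Z.$$
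This quantity is unchanged by isotopy and smoothing, and it is additive under products. So it grades $\mathcal A$. On $[u]$ it equals $\langle u,g_e\rangle$, by the proof of Lemma 1. On $\alpha$ it equals $|\alpha\cap e|$. By (4) and (5), every $Z^k$ in $T^\lambda_\alpha$ has $k_e\equiv|\alpha\cap e|\pmod2$. ∎

## 5. Changing the triangulation

Let $\lambda'$ be obtained by flipping $e$ to $e'$. Draw both diagonals, so that $\Lambda$ and $\Lambda'$ lie in one group of step functions carrying the form (3).

Let $\Gamma^+$ be the monoid of profiles of diagrams that use only the common edges, and let $\Gamma$ be the group it generates. Every puncture lies on a common edge, so $\Gamma$ contains all the $1_p$. Hence $\Lambda'=\mathbb Zg_{e'}\oplus\Gamma$.

**The new diagonal.** The product $[g_e][g_{e'}]$ has one crossing. One smoothing runs along $b,d$, and the other runs along $a,c$. By the sliding rule, their profiles are $g_e+g_{e'}+y$ and $g_e+g_{e'}+y+x$, where
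$$y=\chi_{e'b}-\chi_{eb}+\chi_{e'd}-\chi_{ed},\qquad y+x=\chi_{ea}-\chi_{e'a}+\chi_{ec}-\chi_{e'c}.$$

Thus $x$ has weight $1$ on the four corners adjacent to $e$, and weight $-1$ on the two opposite corners. So $k(x)=2\delta_e$, that is, $[x]=X_e$.

The values of $y$ at the two ends of any common edge add up to zero. Hence
$$\langle y,w\rangle=0\qquad(w\in\Gamma). \tag{6}$$

Put $v=g_{e'}+y$. Since $g_e+v\in\Gamma$, we have $v\in\Lambda$ and $m_e(v)=-1$. By (5), $\langle x,v\rangle=-2$. The reflection rule now gives
$$E:=\varphi_\lambda([g_{e'}])=[v]+[v+x]=(1+qX_e)[v].$$
Since $[v]X_e=q^2X_e[v]$, it follows that $E^m=F_m(X_e)[mv]$ for every $m\in\mathbb Z$.

**The map for one flip.** By (5), $X_e$ commutes with $[w]$ for $w\in\Gamma$. By (6), $E$ therefore satisfies the same commutation relation with $[w]$ as $[g_{e'}]$ does. So there is a homomorphism
$$\Theta:\mathbb T_{\lambda'}\to\operatorname{Frac}\mathbb T_\lambda$$
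that fixes $\mathbb T(\Gamma)$ and sends $[g_{e'}]$ to $E$. Explicitly,
$$\Theta[u']=F_m(X_e)\,[u'+my],\qquad m=m_{e'}(u'). \tag{7}$$

This map is injective. Indeed, after multiplication by a power of $[g_{e'}]$, any element has the form $\sum_{m\ge0}[g_{e'}]^mt_m$ with $t_m\in\mathbb T(\Gamma)$. If $t_m\neq0$, then $E^mt_m$ is nonzero and homogeneous of degree $-m$ for the grading $m_e$. So no cancellation occurs, and $\Theta$ extends to the skew fields.

We claim that
$$\Theta\circ\varphi_{\lambda'}=\varphi_\lambda. \tag{8}$$
Both sides are homomorphisms. They agree on $[g_{e'}]$ and on $[w]$ for $w\in\Gamma^+$. Any monomial of $\lambda'$ in $\mathcal A$, multiplied by a suitable such $[w]$, is a unit of $R$ times a product of these elements. So the two sides agree on all these monomials, and their values there are invertible. By Lemma 2 they agree on $\mathcal A$.

**Proof of (T0) and (T1).** For arbitrary $\lambda,\lambda'$, compose these maps along a sequence of flips. The composite satisfies (8).

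The image of $\varphi_{\lambda'}$ generates the skew field $\operatorname{Frac}\mathbb T_{\lambda'}$. So *at most one* homomorphism satisfies (8). Hence the composite $\Theta_{\lambda\lambda'}$ is independent of the sequence, and
$$\Theta_{\lambda\lambda'}\Theta_{\lambda'\lambda''}=\Theta_{\lambda\lambda''},\qquad\Theta_{\lambda\lambda}=\mathrm{id}.$$
Evaluating (8) on $\alpha$ gives (T1).

It remains to read (7) in degree zero. Let $u'$ have degree zero and coordinates $k'$, and let $u=u'+my$ have coordinates $k$.

- By (5) for $\lambda'$, we have $m=\frac12(k'_a-k'_b+k'_c-k'_d)$.
- For a common edge $f$, (5) and (6) give $k_f=\langle u,g_f\rangle=\langle u',g_f\rangle=k'_f$.
- On the sector between $e$ and $a$, the function $y$ vanishes, so $u$ and $u'$ have the same weight there. This reads $k_a+k_e-k_b=k'_a+k'_d-k'_{e'}$. So $k_e=k'_b+k'_d-k'_{e'}$.

This is formula (1). In particular, the maps $\Theta_{\lambda\lambda'}$ restrict to isomorphisms $\widehat{\mathcal Z}_{\lambda'}\to\widehat{\mathcal Z}_\lambda$. ∎

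## 6. Boundary and uniqueness

**Surfaces with boundary.** Fill each boundary circle with a disc containing one new puncture, and join that puncture to the punctures on the circle. Every triangulation $\lambda$ of $S$ extends in this way to a triangulation $\lambda^+$ of a surface without boundary.

Each new triangle has exactly one side in $\lambda$, so $\sigma$ is unchanged on the edges of $\lambda$. Extension by zero therefore embeds $\mathcal Z_\lambda$ in $\mathcal Z_{\lambda^+}$. By (1), flips inside $S$ respect the corresponding skew subfields. So the coordinate changes restrict to them.

A curve $\alpha$ in $S$ is disjoint from each new edge and each boundary edge $f$. Hence $T_\alpha^{\lambda^+}$ commutes with $[g_f]$. Over $R_0$, (5) then forces $k_f=0$ in each of its monomials. So $T^\lambda_\alpha:=T^{\lambda^+}_\alpha$ lies in $\mathcal Z_\lambda$, and (T0)–(T6) are inherited.

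**Uniqueness.** Suppose $\alpha$ is non-separating or has punctures on both sides. Then some simple arc between punctures crosses $\alpha$ exactly once. Thicken the union of this arc and $\alpha$ to an annulus with one vertex on each boundary circle.

Triangulate the annulus by two edges, each crossing $\alpha$ once. If $\alpha$ bounds a once-punctured disc, use instead a self-folded triangle about that puncture. Identify isotopic edges, if there are any, and complete to a triangulation $\mu$ of $S$.

Now $\alpha$ meets each edge of $\mu$ at most once. So (T6) determines $T^\mu_\alpha$, and (T1) determines every $T^\lambda_\alpha$. This completes the proof of the theorem. ∎

## 7. Comparison with Hiatt's formulation

**Coordinate changes.** On the generators $X_f$, formula (1) is the Chekhov–Fock coordinate change $\Phi$ of [CF, Liu]. For a square with distinct sides it reads
$$X_{e'}\mapsto X_e^{-1},\qquad X_a\mapsto(1+qX_e)X_a,\qquad X_b\mapsto(1+qX_e^{-1})^{-1}X_b,$$
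and likewise for $c$ and $d$. It also contains the cases with identified sides. For instance, $a=c$ gives $X_a\mapsto(1+qX_e)(1+q^3X_e)X_a$. Our variables are indexed by the edges themselves, so compatibility with renumbering is automatic.

Hiatt defines his maps on *$\alpha$-odd* elements. These are the products of $Z_{e_1}^{-1}\cdots Z_{e_n}^{-1}$ with a fraction in the $X_f$. By (T6), our traces are $\alpha$-odd. He applies $\Phi$ to the fraction and transforms the monomial in blocks, one for each passage of $\alpha$ through the square. The blocks are computed with the four sides treated as independent variables.

Formula (1) remains multiplicative in that setting, because $k'\mapsto k$ preserves $\sigma$ and
$$Z^kX_e=q^{2m}X_eZ^k,\qquad F_{m+n}(X)=F_m(X)F_n(q^{2m}X).$$
So it suffices to compare blocks. A passage between adjacent sides has $m=0$, and its block goes to the Weyl-ordered block of the same passage in $\lambda$. For the other two passages, (1) gives
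$$Z_a^{-1}Z_{e'}^{-1}Z_c^{-1}\mapsto(1+q^{-1}X_e)^{-1}Z_a^{-1}Z_eZ_c^{-1}=Z_a^{-1}(Z_e+Z_e^{-1})^{-1}Z_c^{-1},$$
$$Z_b^{-1}Z_{e'}^{-1}Z_d^{-1}\mapsto(1+qX_e)Z_b^{-1}Z_e^{-1}Z_d^{-1}=Z_b^{-1}(Z_e+Z_e^{-1})Z_d^{-1}.$$
These are exactly Hiatt's rules. So his maps are restrictions of ours.

**Uniqueness.** Our statement covers every non-contractible curve on the four-holed sphere. On the one-holed torus it covers every such curve except the peripheral curve $\gamma$. Hiatt's precise uniqueness statements also assume the Weyl normalization and omit $\gamma$.

Some normalization is needed for traces taken in the skew field, since the whole family can be conjugated. The exception for $\gamma$ is also needed. It occurs in no instance of (T4), and on the one-holed torus every instance of (T5) has a bigon and reduces to (T3). So $T_\gamma$ could be replaced by $qT_\gamma$.

To determine $T_\gamma$ as well, one may add the skein relation for the curves of slopes $1$ and $-1$, since $\gamma$ is one of their four smoothings. Our family satisfies that relation because $\varphi_\lambda$ is a homomorphism.

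## References

- [BGJV] J. Brown, J. R. Gómez García, D. Jordan, M. Vancraeynest, *Weyl defects in skein theory and quantum cluster charts*, arXiv:2609.09308.
- [BJ] J. Brown, D. Jordan, *Parabolic skein modules*, arXiv:2505.14836.
- [BW1] F. Bonahon, H. Wong, *Quantum traces for representations of surface groups in $SL_2(\mathbb C)$*, Geom. Topol. 15 (2011); arXiv:1003.5250.
- [BW2] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra II: punctured surfaces*, arXiv:1206.1639.
- [CF] L. Chekhov, V. Fock, *A quantum Teichmüller space*, Theoret. Math. Phys. 120 (1999); and *Observables in 3D gravity and geodesic algebras*, Czech. J. Phys. 50 (2000).
- [CL] F. Costantino, T. T. Q. Lê, *Stated skein algebras of surfaces*, arXiv:1907.11400.
- [F] V. Fock, *Dual Teichmüller spaces*, arXiv:dg-ga/9702018.
- [Ha] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
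- [Hi] C. Hiatt, *Quantum traces in quantum Teichmüller theory*, Algebr. Geom. Topol. 10 (2010); arXiv:0809.5118.
- [JLSS] D. Jordan, I. Le, G. Schrader, A. Shapiro, *Quantum decorated character stacks*, arXiv:2102.12283.
- [K] L. Kauffman, *State models and the Jones polynomial*, Topology 26 (1987).
- [L1] T. T. Q. Lê, *Quantum Teichmüller spaces and quantum trace map*, J. Inst. Math. Jussieu 18 (2019); arXiv:1511.06054.
- [L2] T. T. Q. Lê, *Triangular decomposition of skein algebras*, Quantum Topol. 9 (2018); arXiv:1609.04987.
- [Liu] X. Liu, *The quantum Teichmüller space as a noncommutative algebraic object*, J. Knot Theory Ramifications 18 (2009).
- [LY] T. T. Q. Lê, T. Yu, *Quantum traces for $SL_n$-skein algebras*, arXiv:2303.08082.
- [M] G. Muller, *Skein and cluster algebras of marked surfaces*, Quantum Topol. 7 (2016).
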